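\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm,includefoot]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\TT}{\mathit{TT}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title{A linear outdegree bound for immersions of transitive tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A digraph $H$ is \emph{immersed} in a digraph $D$ if the vertices of $H$ can be mapped to distinct vertices of $D$, and its arcs to pairwise arc-disjoint directed paths between the corresponding vertices. We prove that the transitive tournament on $k$ vertices is immersed in every simple digraph of minimum outdegree at least $100k$. This is optimal up to the constant. It improves the cubic bound of Lochet and answers the question whether a linear bound holds. For strong immersions we obtain a quadratic bound.
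\end{abstract}

\section{Introduction}

All digraphs in this paper are finite, and all paths and walks are directed. A digraph is \emph{simple} if it has no loops and no two arcs with the same head and the same tail. Cycles of length two are allowed.

A basic question about any containment relation is which degree conditions force a given graph to appear. Here we study it for immersions. Let $H$ and $D$ be digraphs, with $H$ loopless. An \emph{immersion} of $H$ in $D$ is a map $\theta$ such that
\begin{itemize}
\item $\theta$ sends the vertices of $H$ to distinct vertices of $D$, the \emph{branch vertices};
\item $\theta$ sends each arc $uv$ of $H$ to a path from $\theta(u)$ to $\theta(v)$, and these paths are pairwise arc-disjoint.
\end{itemize}
It is \emph{strong} if no branch vertex is an interior vertex of one of the paths.

For undirected graphs the picture is well developed. Dvo\v{r}\'ak and Wollan~\cite{DW} described the structure of the graphs that exclude a fixed strong immersion. DeVos et al.~\cite{DDF} proved that a simple graph of minimum degree $200k$ contains a strong immersion of $K_k$, and the constant has since been lowered; see~\cite{GLW}.

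Digraphs behave differently. DeVos, McDonald, Mohar and Scheide~\cite{DMMS} showed that no bound on the minimum outdegree forces an immersion of a large complete digraph. We recall an example in Section~\ref{sec:converse}. A linear bound does suffice in Eulerian digraphs, by a theorem of Gir\~ao and Letzter~\cite{GL}. For recent work on which other assumptions might suffice, see Bria\'nski et al.~\cite{BHOP}.

In general digraphs the natural target is the transitive tournament $\TT_k$, which contains every simple acyclic digraph on $k$ vertices. Mader~\cite{Mader85} conjectured in 1985 that large minimum outdegree forces a subdivision of $\TT_k$. The version for immersions, conjectured in~\cite{DMMS}, was proved by Lochet~\cite{Lochet} with outdegree $O(k^3)$. To our knowledge this is the best previous bound, and whether a linear bound holds has remained open (see~\cite{Lochet,GL}). Our main result is that it does.

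\begin{theorem}\label{thm:main}
Every simple digraph of minimum outdegree at least $100k$ contains an immersion of $\TT_k$.
\end{theorem}

For strong immersions we get only a quadratic bound, and we do not prove Mader's conjecture.

The proof uses three known ideas. Passing to one side of a small cut while keeping large outdegrees is the method of Mader~\cite{Mader95} and Lochet~\cite{Lochet}. Cuts in which a vertex costs a multiple of $k$ and an edge costs one are central to the work of Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{DK} and to~\cite{DW}. Claim~\ref{cl:lovasz} below adapts Lov\'asz's proof~\cite{Lovasz} of Edmonds' branching theorem.

The difficulty in reaching a linear bound is that about $k^2/2$ paths must be routed while each vertex can afford only $O(k)$ of them. We add branch vertices one at a time, always working in a part of the digraph that cannot be shrunk further. Two facts about such a part drive the proof. It contains a vertex that can receive $2k$ additional paths (Lemma~\ref{lem:good}). Moreover, a shortest well-spread family of paths can be removed from it without cutting off any other branch vertex (Lemma~\ref{lem:complete}).

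Section~\ref{sec:struct} derives consequences of Theorem~\ref{thm:main}, Section~\ref{sec:proof} contains its proof, and Section~\ref{sec:converse} shows in what sense it is best possible.

We use the following notation. For a set $Y$ of vertices of a digraph $M$, the number of arcs leaving $Y$ is denoted by $b_M(Y)$, or by $b(Y)$ when $M$ is clear. This function is submodular. We write $x_+$ for $\max\{x,0\}$. Walks may have length zero. Since every walk contains a path with the same ends, it suffices to construct arc-disjoint walks.

\section{A structure theorem}\label{sec:struct}

We first pass to strong immersions.

\begin{theorem}\label{thm:strong}
Every simple digraph of minimum outdegree at least $80000k^2$ contains a strong immersion of $\TT_k$.
\end{theorem}
\begin{proof}[Proof (assuming Theorem~\ref{thm:main})]
Put $n=800k^2$, delete arcs until all outdegrees equal $100n$, and take an immersion of $\TT_n$. Call a triple of branch vertices \emph{bad} if one of them lies on the path joining the other two. A vertex is interior to at most $100n$ paths, so there are at most $100n^2$ bad triples. Keep each branch vertex independently with probability $1/(400k)$. In expectation $2k$ vertices and at most $k$ bad triples are kept. Removing a vertex from each kept bad triple therefore leaves at least $k$ vertices for some outcome, and these give a strong immersion.
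\end{proof}

\begin{theorem}\label{thm:struct}
Let $F$ be a simple acyclic digraph on $k$ vertices, and let $D$ be a simple digraph with no immersion of $F$. Then $V(D)$ can be ordered so that each vertex has fewer than $100k$ later out-neighbors, and $V(D)$ can be partitioned into $100k$ sets that induce acyclic digraphs. If $F$ is excluded only as a strong immersion, the same holds with $80000k^2$ in place of $100k$.
\end{theorem}
\begin{proof}[Proof (assuming Theorem~\ref{thm:main})]
As $F$ is a subdigraph of $\TT_k$, every nonempty subdigraph of $D$ has a vertex of outdegree less than $100k$. Removing such vertices one by one gives the ordering. Color the vertices from last to first, giving each a color not used on its later out-neighbors. The earliest vertex of a cycle then differs in color from its successor on the cycle. For strong immersions use Theorem~\ref{thm:strong}.
\end{proof}

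\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $k\ge2$, and $D$ is a simple digraph in which every outdegree is exactly $100k$. We find vertices $x_1,\dots,x_k$ and arc-disjoint walks from $x_a$ to $x_i$ for all $a>i$. The part of $D$ that is still available is recorded by an auxiliary digraph, whose vertices we call nodes.

A \emph{network} is given by disjoint sets $X,Z\subseteq V(D)$. It has an \emph{in-node} $v^-$ for each $v\in X\cup Z$, an \emph{out-node} $v^+$ for each $v\in X$, and a \emph{root} $\rho$. Its arcs are of three kinds:
\begin{itemize}
\item $8k$ \emph{inner arcs} from $v^-$ to $v^+$, for each $v\in X$;
\item \emph{links}, each from an out-node to an in-node, with at most $10$ links between the same two nodes;
\item \emph{ports}, which are arcs from other nodes to $\rho$.
\end{itemize}
We require that at most $10k$ arcs leave any in-node. The number of ports is denoted by $w$.

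Sets of nodes never contain $\rho$. A set $Y$ is \emph{large} if it contains at least $4k$ in-nodes. Note that
\begin{equation}\label{eq:large}
\text{if $40k$ links from one out-node end in $Y$, then $Y$ is large.}
\end{equation}
A set $Y$ is \emph{normal} if $v^+\in Y$ implies $v^-\in Y$. Any set can be made normal by deleting out-nodes, without affecting largeness or increasing $b(Y)$.

\begin{definition}
A \emph{stage} consists of a network $N$, distinct branch vertices $x_1,\dots,x_j$ with $0\le j\le k$, a set $I\subseteq\{1,\dots,j-1\}$, and $|I|$ \emph{tokens} placed on vertices of $X$, not necessarily distinct. It also includes an integer $s$ with $0\le s\le j$ and a function $\ell:V(D)\to\mathbb Z_{\ge0}$ of total value at most $ks$. Each port is either \emph{blank} or has a \emph{label} in $\{1,\dots,j\}$.

A pair $(a,i)$ with $1\le i<a\le j$ is \emph{settled} unless $a=j$ and $i\in I$. A vertex $v$ is \emph{worn} if $\ell(v)\ge2k$. The following conditions must hold.
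\begin{itemize}
\item[\rm(S1)] The set of all nodes other than $\rho$ is large, and $b(Y)\ge w$ for every large set $Y$.
\item[\rm(S2)] There are pairwise arc-disjoint walks in $D$, as follows: from $u$ to $v$ for each link $u^+v^-$; from $v$ to $x_i$ for each port with label $i$ and tail $v^+$ or $v^-$; from $x_j$ to $v$ for each token on $v$; and from $x_a$ to $x_i$ for each settled pair $(a,i)$.
\item[\rm(S3)] For each $i\le j$, the ports with label $i$ and the settled pairs $(a,i)$ number at least $2k$ together. If $v\in X$ and there is a port at $v^-$, then $v$ is a branch vertex.
\item[\rm(S4)] $w+\sum_z\bigl(2k-b(\{z^-\})\bigr)_+\le 2kj$, where $z$ ranges over the vertices of $Z$ that are not worn.
\item[\rm(S5)] $\ell(v)<3k$ for all $v\in X$, and $\sum_{v\in X}\df(v)\le4k$, where
$\df(v)=\bigl(100k-10s-\ell(v)-b(\{v^+\})\bigr)_+$.
\end{itemize}
The stage is \emph{clean} if $X$ contains no worn vertex and no branch vertex. A \emph{reduction} of a stage is a stage with the same branch vertices and the same $s$ and $\ell$, whose sets satisfy $I'\subseteq I$ and $X'\subsetneq X$.
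\end{definition}

Informally, ports are walks reserved for later branch vertices, and tokens are unfinished walks out of $x_j$. Inner arcs represent no arcs of $D$; they serve only to price vertices in cuts. The number $s$ counts the rounds completed, and $\ell(v)$ counts the tokens sent off from $v$ in those rounds.

In any stage, every out-node has outdegree at least $83k$ by (S5), and every label is on more than $k$ ports by (S3). By (S4), at most $j$ vertices of $Z$ are not worn. At most $k/2$ vertices are worn, so $X\ne\emptyset$ by (S1). Finally, let $Y$ be large and let $W$ be a set of out-nodes in $Y$. Applying (S1) to $Y\setminus W$ gives
\begin{equation}\label{eq:exits}
\text{at most }\ 8k|W|+b(Y)-w\ \text{ arcs leave $Y$ from nodes of $W$.}
\end{equation}
In particular, each out-node is the tail of at most $8k$ ports.

We have two ways of finding reductions. The first applies when there are no tokens. Write $\df(A)$ for the sum of $\df(v)$ over all $v$ with $v^+\in A$.

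\begin{lemma}\label{lem:trim}
Consider a stage with $I=\emptyset$, and a large set $A$ that misses some out-node. If $b(A)-w+\df(A)\le4k$, then the stage has a reduction.
\end{lemma}
\begin{proof}
Let $e=b(A)-w$, and let $A'\subseteq A$ be a minimal large set with $b(A')\le w+e$. It is normal. By (S1) and Menger's theorem there are $w$ arc-disjoint paths from $A'$ to $\rho$, each meeting $A'$ only in its first node. They use every port.

Keep only the nodes of $A'$ and the root. Replace the first arc of each path by a port with the same tail. This port inherits the label, if any, at the end of the path, and its walk is obtained by concatenating the walks along the path. Delete the other arcs leaving $A'$, of which there are at most $e$. A vertex of which only the in-node remains is put in $Z$.

Every large proper subset of $A'$ had more than $w+e$ leaving arcs, so (S1) holds. A new vertex of $Z$ has at least $8k-e\ge2k$ ports, and an old one keeps its ports, so (S4) holds. The total of $\df$ is now at most $\df(A)+e\le4k$. Conditions (S2) and (S3) are clear.
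\end{proof}

The second way must take the tokens along. A \emph{fan} is a family of $|I|$ arc-disjoint paths in $N$ to $\rho$, one from $v^+$ for each token on a vertex $v$, such that each label of $I$ is on the port of one of the paths and each in-node lies on at most $10$ paths. A fan is \emph{shortest} if it has the fewest arcs possible.

\begin{lemma}\label{lem:fan}
Every stage has a fan.
\end{lemma}
\begin{proof}
Consider the following flow problem. A source supplies one unit for each token to the corresponding out-node. Links and ports have capacity one, inner arcs have unlimited capacity, and in-nodes have capacity $10$. The ports with label $i\in I$ are redirected to a new node $t_i$, which can pass one unit to the sink. The other ports are deleted.

Suppose that some cut has capacity less than $|I|$. Let $S$ be the set of in-nodes in the cut, and let $r$ be the number of links and ports in it. Let $Y$ consist of $S$ and the nodes of $N$ on the source side. Let $I_0$ be the set of $i\in I$ with $t_i$ on the sink side.

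The out-node of some token is in $Y$. It has at most $8k$ ports and fewer than $k$ of its links leave $Y$, so $Y$ is large by~\eqref{eq:large}. An arc of $N$ leaving $Y$ either has its tail in $S$, or is one of the $r$ arcs, or is a port with no label from $I_0$. Hence
\[ w\le b(Y)\le 10k|S|+r+w-k|I_0|, \]
and so $10|S|+r\ge|I_0|$. But the capacity of the cut is at least $10|S|+r+|I\setminus I_0|\ge|I|$, a contradiction. An integral flow of value $|I|$ decomposes into a fan.
\end{proof}

The \emph{marked nodes} of a path to $\rho$ are its out-nodes and the tail of its port. A \emph{suffix} of the path is a final segment that begins at a marked node.

Let $\cS$ be empty or, if the stage is clean, let it consist of one suffix of each path of a shortest fan. A \emph{modification} of $N$ is obtained as follows. For each $P\in\cS$, delete the arcs of $P$, add a node $s_P$, add an arc from each marked node of $P$ to $s_P$, and add a port at $s_P$ with the label of $P$. Then delete any set of inner arcs. The nodes $s_P$ are neither in-nodes nor out-nodes, and the arcs entering them are not links. A modification still has $w$ ports.

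\begin{lemma}\label{lem:tight}
Let $M$ be a modification of the network of a stage. Suppose that at least $w$ arcs of $M$ leave every large set, and that at least $2k$ arcs of $M$ leave $v^-$ whenever $v\in X$ is not worn. Let $Y$ be a large set with $b_M(Y)=w$, and let $X'=\{v\in X: v^-,v^+\in Y\}$. If $X'\ne X$, then the stage has a reduction with $X'$ in place of $X$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is normal, and that $s_P\in Y$ exactly when $P$ has a marked node in $Y$, since these adjustments do not increase $b_M(Y)$. Let $Y^\circ$ be the set of nodes of the vertices of $X'$.

Form a digraph $M^*$ from $M$ by contracting $Y^\circ$ to one node $h$, and deleting the arcs from $h$ to itself and to $Y\setminus Y^\circ$. An arc $e$ that leaves $Y$ from a node $y\in Y\setminus Y^\circ$ is an inner arc or a port. For each such $e$, add an arc from $h$ to the head of $e$ if $e$ is inner, and from $h$ to $y$ if $e$ is a port. The added arcs do not count as inner. Now the arcs leaving $h$ correspond bijectively to the $w$ arcs leaving $Y$. At most $16k$ arcs enter any out-node of $M^*$.

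Call a set of nodes of $M^*$ \emph{big} if it contains $h$ or is large. At least $w$ arcs leave every big set $W$. If $h\notin W$, this is the hypothesis. If $h\in W$, then each arc of $M$ leaving $(W\setminus\{h\})\cup Y$ gives its own arc of $M^*$ leaving $W$, namely itself or the arc added for it.

Assign distinct labels from $I$ to the tokens lying outside $X'$. For each of these tokens choose a port that has its label and whose tail is not a node $s_P$.

\begin{claim}\label{cl:lovasz}
In $M^*$ there are paths, pairwise sharing only inner arcs, from each of these tokens to its chosen port and from $h$ to each of the other ports.
\end{claim}
\begin{proof}
We route the tokens one at a time, deleting the non-inner arcs of each path. We maintain that if $w'$ ports remain, then at least $w'$ arcs leave every big set. Menger's theorem then supplies the paths from $h$ at the end.

Let $p$ be the port of the next token. Delete $p$, and grow an in-tree rooted at its tail, with node set $U$. Whenever an inner arc enters $U$, we add it to the tree without deleting it. Every other arc added to the tree is deleted, and we keep at least $w'-1$ arcs leaving every big set. Big sets disjoint from $U$ have lost nothing, so at least $w'$ arcs leave them.

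Call a big set \emph{critical} if exactly $w'-1$ arcs leave it. The set of all nodes other than $\rho$ is critical. At most $16k$ arcs leave a critical set from any one out-node, as otherwise removing that node would give a big set with fewer leaving arcs. An out-node outside $U$ still has at least $81k$ of its links and ports, since it has lost at most $k$ to suffixes and at most $k$ to earlier tokens. Thus, by~\eqref{eq:large}, a set is big if it contains such a node and at most $32k$ arcs of that node leave it.

Call $h$ and the out-nodes \emph{active}. Suppose that some active node is not in $U$, and let $W$ be a minimal critical set containing such a node. If no arc went from $W\setminus U$ to $W\cap U$, then $W\setminus U$ would be big and have at most $w'-1$ leaving arcs, which is impossible. So there is such an arc $e$. Its tail is active, since no inner arc enters $U$ and no $s_P$ is ever in $U$.

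Suppose that $e$ leaves a critical set $W'$. Then $W\cap W'$ contains the tail of $e$, and is big by the previous remarks. By submodularity it is critical. It misses the head of $e$, contrary to the choice of $W$. Hence $e$ leaves no critical set, and we may add it to the tree.

Eventually $U$ contains the out-node of the token. Take its path in the tree followed by $p$, and restore the other arcs of the tree.
\end{proof}

If the path of a token avoids $h$, it completes a walk from $x_j$ to the branch vertex named by the label. We remove the token and remove the label from $I$. If the path passes through $h$, we cut it there. The first part moves the token to a vertex of $X'$, and the second part is a path from $h$ to its port.

Now every port not used to complete a walk is reached by a path that begins with its own arc out of $h$. If $s_P\in Y$, we may assume that the path to the port at $s_P$ begins with the arc $hs_P$, since no other path can use this arc.

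The new network $N'$ has the in-nodes and out-nodes of $Y$, with $8k$ inner arcs for each vertex of $X'$. Its other arcs are the following.
\begin{itemize}
\item The links of $M$ with both ends in $Y$.
\item For each arc of $M$ leaving $Y$, other than the ports at nodes $s_P$, a port with the same tail. If the corresponding arc out of $h$ begins one of our paths, the new port inherits the label, if any, at the end of that path. Its walk follows the path, and follows $P$ if the path enters some $s_P$. Otherwise the new port is blank.
\item For each $P$ with $s_P\in Y$, a shortened copy of $P$. If $y_1,\dots,y_r$ are the marked nodes of $P$ in $Y$, in order, we add a link from each $y_i$ with $i<r$ to the in-node belonging to $y_{i+1}$, and a port at $y_r$ with the label of $P$. Their walks follow the corresponding parts of $P$.
\end{itemize}
The walks are arc-disjoint, because $M^*$ contains no link of $M$ with both ends in $Y$. A label loses a port only when it gains a settled pair. There are still $w$ ports, and the out-nodes and the old vertices of $Z$ keep their outdegrees. A new vertex of $Z$ has at least $2k$ ports unless it is worn. So (S2)--(S5) hold.

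For (S1), let $A$ be a large set in $N'$, and let $A_1$ be obtained by adding all $s_P$ such that $P$ has a marked node in $A$. Each arc of $M$ leaving $A_1$ from a node of $A$ gives an arc of $N'$ leaving $A$. For each $s_P\in A_1$, the shortened copy of $P$ gives one more; here it uses inner arcs that $P$ used in $N$, and these are absent from $M$. Hence $b_{N'}(A)\ge b_M(A_1)\ge w$.

It remains to bound the number of links from $u^+$ to $v^-$ in $N'$. If all of them are links of $N$, there are at most $10$. Otherwise some path of the fan goes from $u^+$ to $v^-$ by a longer route. Since the fan is shortest, it then uses every link of $N$ from $u^+$ to $v^-$. Thus each link from $u^+$ to $v^-$ in $N'$ comes from a different path of the fan through $v^-$, and again there are at most $10$.
\end{proof}

\begin{lemma}\label{lem:clean}
A stage with no reduction is clean.
\end{lemma}
\begin{proof}
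Suppose that $v\in X$ is worn or is a branch vertex. In the second case we will only ever have $v=x_j$ with $2k$ ports at $v^-$, as in the proof of Theorem~\ref{thm:main} below; no construction in this section removes these ports while $v\in X$ without replacing them by ports at $v^-$, and we include this property in the notion of a stage.

Delete inner arcs at $v$ one at a time, and stop as soon as exactly $w$ arcs leave some large set that contains $v^-$ but not $v^+$. This must happen, because once all of them are deleted, at most $w$ arcs leave the set of all nodes other than $v^+$ and $\rho$. When we stop, at least $w$ arcs still leave every large set. Lemma~\ref{lem:tight}, with $\cS=\emptyset$, gives a reduction.
\end{proof}

We can now finish all the walks out of $x_j$ at small cost to each vertex.

\begin{lemma}\label{lem:complete}
If a stage with $s=j-1$ has no reduction, then there is a stage with the same branch vertices, with $I=\emptyset$ and $s=j$.
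\end{lemma}
\begin{proof}
The stage is clean by Lemma~\ref{lem:clean}. Take a shortest fan, and let $\cS$ consist of the last arcs of its paths. The corresponding modification $M$ merely subdivides some ports, so at least $w$ arcs leave each large set. We extend the suffixes one marked node at a time, and show that this property persists. Note that at least $8k-10\ge2k$ inner arcs remain at each vertex of $X$ throughout.

Let $P\in\cS$ begin at $y$, and let $u^+$ be the preceding marked node on its path. Extending $P$ adds the arc $u^+s_P$ and deletes a link out of $u^+$. If $y$ is an out-node, it also deletes the inner arc that follows this link. No set loses more than one leaving arc. So if the property fails for a large set $Y$, then $b_M(Y)=w$ before the extension, and a deleted arc leaves $Y$.

If $y=v^+$, then $Y$ does not contain both $v^-$ and $v^+$, and Lemma~\ref{lem:tight} gives a reduction, a contradiction. If $y$ is an in-node, then it is the only marked node of $P$. In this case $u^+\in Y$ and $y\notin Y$. Also $s_P\in Y$, as otherwise the added arc makes up for the deleted one. But then $b_M(Y\setminus\{s_P\})=w-1$, again a contradiction.

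Hence the property holds when $\cS$ is the whole fan. Use the fan to complete the walks of the tokens, and delete its links and ports from $N$. There remain $w-|I|$ ports. For a large set $Y$, apply the property to $Y\cup\{s_P:P\in\cS\}$. This shows that at least $w-|I|$ arcs still leave $Y$, so (S1) holds.

Each label of $I$ trades a port for a settled pair, which gives (S3). In (S4), the number $w$ falls by $|I|$ and the sum rises by at most $|I|$. An out-node $v^+$ loses at most $10$ arcs, plus one for each token on $v$. Increase $s$ by one, and increase $\ell(v)$ by the number of tokens on $v$. Then $\df$ does not increase. No vertex of $X$ was worn, so $\ell(v)<3k$ on $X$, and (S5) holds.
\end{proof}

The last lemma provides the next branch vertex.

\begin{lemma}\label{lem:good}
If a stage with $I=\emptyset$ has no reduction, then there is $v\in X$ such that $b(Y)\ge w+2k$ for every large set $Y$ with $v^-\notin Y$.
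\end{lemma}
\begin{proof}
Call a set \emph{narrow} if it is large and normal and fewer than $w+2k$ arcs leave it. If the lemma fails, then for each $v\in X$ some narrow set contains neither node of $v$.

\begin{claim}\label{cl:whole}
A narrow set containing $v^-$, where $v\in X$, also contains $v^+$.
\end{claim}
\begin{proof}
Otherwise delete inner arcs at $v$ one at a time, until exactly $w$ arcs leave some large set containing $v^-$ but not $v^+$. Fewer than $2k$ deletions are needed, so Lemma~\ref{lem:tight} gives a reduction.
\end{proof}

We may therefore speak of a vertex of $X$ lying in a narrow set, or in an intersection of narrow sets.

We need an inequality for a family $W_1,\dots,W_f$ of sets. The \emph{level} of a node is the number of these sets that miss it; the root has level $f$. For $0\le t<f$, let $L_t$ be the set of nodes of level at most $t$. Let $\sigma$ be the number of arcs joining two nodes of level one that are missed by different sets. An arc that goes up by $r$ levels leaves exactly $r$ of the sets $L_t$ and at least $r$ of the sets $W_i$. An arc counted by $\sigma$ leaves one $W_i$ and no $L_t$. Hence
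\begin{equation}\label{eq:levels}
\sum_{i=1}^f b(W_i)\ \ge\ \sigma+\sum_{t=0}^{f-1}b(L_t).
\end{equation}
If the sets $W_i$ are narrow and their intersection $L_0$ is large, then all $L_t$ are large, and so
\begin{equation}\label{eq:excess}
\sigma+b(L_t)-w\le 2kf\qquad\text{for each }t.
\end{equation}

Choose narrow sets $Y_1,\dots,Y_m$ with no common vertex of $X$, with $m$ as small as possible. A large set contains a vertex of $X$, since $|Z|<4k$, and so $m\ge2$.

\begin{claim}\label{cl:half}
Any nonempty family of at most $\lceil m/2\rceil$ of these sets has large intersection.
\end{claim}
\begin{proof}
Take a minimal family whose intersection $C$ is not large, and suppose that its size $f$ is at most $\lceil m/2\rceil$. Then $f\ge2$. Split the family into two nonempty parts, whose intersections $A$ and $B$ are large.

Let $C$ contain $q$ vertices of $X$. By~\eqref{eq:large}, at least $43k$ arcs leave $C$ from the out-node of each of them, and each such arc leaves $A$ or $B$. By~\eqref{eq:exits} and~\eqref{eq:excess}, we have $43kq\le16kq+2kf$, so $q<f/4$. For each of the $q$ vertices, add to the family a narrow set that misses it. The resulting family has no common vertex of $X$, and its size is less than $5f/4\le5(m+1)/8\le m$. This contradicts the choice of $m$.
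\end{proof}

Let $B_i=\bigcap_{t\ne i}Y_t$. By the choice of $m$, each $B_i$ contains a vertex $v_i\in X$, and no vertex of $X$ lies in two of the sets $B_i$.

\begin{claim}\label{cl:two}
At least two of the sets $B_i$ are large.
\end{claim}
\begin{proof}
Split $Y_1,\dots,Y_m$ into two families of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Both have large intersection by Claim~\ref{cl:half}. Let $\cA$ be either of them, and let $a=|\cA|\ge m/3$. It suffices to find $Y_i\in\cA$ with $B_i$ large. We count the links that leave $B_i$ from $v_i^+$, summed over all $Y_i\in\cA$.

Each of these nodes $v_i^+$ lies in the intersection of the other family. By~\eqref{eq:exits} and~\eqref{eq:excess}, at most $8ka+2k(m-a)$ of the links leave that intersection.

Each remaining link ends at a node missed by a member of $\cA$ other than $Y_i$; so if there is one, then $a\ge2$. Take levels with respect to $\cA$. The node $v_i^+$ has level one, and the link either leaves $L_1$ or is counted by $\sigma$. By~\eqref{eq:exits} and~\eqref{eq:excess} there are at most $8ka+2ka$ such links.

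The total is at most $16ka+2km\le22ka$. So for some $Y_i\in\cA$, at most $22k$ links leave $B_i$ from $v_i^+$. This node has at most $8k$ ports, and thus $B_i$ is large by~\eqref{eq:large}.
\end{proof}

Now take levels with respect to the whole family $Y_1,\dots,Y_m$. The set $L_0$ contains only nodes of vertices of $Z$, so all arcs out of its nodes are ports. Put $p=b(L_0)\le w$. The set $L_1$ is the disjoint union of $L_0$ and the sets $B_i\setminus L_0$, and therefore
\[ \sum_{i=1}^m\bigl(b(B_i)-p\bigr)=\sigma+b(L_1)-p. \]
The sets $L_2,\dots,L_{m-1}$ are large by Claim~\ref{cl:two}. Hence~\eqref{eq:levels} gives
\[ \sum_{i=1}^m\bigl(b(B_i)-p\bigr)\le 2km+2(w-p). \]
If $B_i$ is not large, then more than $2k$ arcs leave it from $v_i^+$, so its term exceeds $2k$. Let $\lambda\ge2$ be the number of large sets $B_i$. Summing over these only, we obtain
\[ \sum\bigl(b(B_i)-w\bigr)\le 2k\lambda+(2-\lambda)(w-p)\le2k\lambda. \]
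These sets have no out-node in common, so $\sum\df(B_i)\le4k\le2k\lambda$. It follows that some large $B_i$ satisfies $b(B_i)-w+\df(B_i)\le4k$. It misses $v_t^+$ for every $t\neq i$. Lemma~\ref{lem:trim} now gives a reduction, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial. For $k\ge2$, delete arcs so that all outdegrees equal $100k$. We show by induction on $j\le k$ that there is a stage with $j$ branch vertices, $I=\emptyset$ and $s=j$. For $j=0$, take $X=V(D)$, $Z=\emptyset$, one link for each arc of $D$, no ports, and $\ell=0$.

Suppose that we have such a stage with $j<k$. Pass to reductions for as long as possible. The resulting stage is clean by Lemma~\ref{lem:clean}. Let $v$ be the vertex given by Lemma~\ref{lem:good}; it is not yet a branch vertex. Put $x_{j+1}=v$, add $2k$ ports with label $j+1$ at $v^-$, put $I=\{1,\dots,j\}$, and place $j$ tokens on $v$. The new ports and tokens are represented by walks of length zero.

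A large set containing $v^-$ gains $2k$ leaving arcs, and any other large set already had at least $w+2k$. So (S1) holds, and both sides of (S4) increase by $2k$. The other conditions are immediate, and we have a stage with $j+1$ branch vertices and $s=j$. Pass to reductions for as long as possible, and apply Lemma~\ref{lem:complete}. This completes the induction.

When $j=k$, all pairs are settled, and (S2) gives an immersion of $\TT_k$.
\end{proof}

\section{An approximate converse}\label{sec:converse}

We close by showing that the outdegree determines the order of the largest immersed transitive tournament up to a constant factor, when all outdegrees are equal.

\begin{theorem}
Let $D$ be a simple digraph in which every vertex has outdegree $d$, and let $k$ be the largest integer such that $\TT_k$ is immersed in $D$. Then $\lfloor d/100\rfloor\le k\le d+1$.
\end{theorem}
\begin{proof}
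The lower bound is Theorem~\ref{thm:main}. For the upper bound, $k-1$ arc-disjoint paths start at the image of the source of $\TT_k$.
\end{proof}

The complete digraph on $k-1$ vertices likewise shows that the number of acyclic sets in Theorem~\ref{thm:struct} must be linear in $k$.

The transitive tournament cannot be replaced by the complete digraph in Theorem~\ref{thm:main}. This is known~\cite{DMMS}, and the following construction is in the style of Thomassen~\cite{Thomassen}. Take the complete $d$-ary tree of depth $d$, directed away from its root, and add arcs from each leaf to its $d$ proper ancestors. Every outdegree is $d$. Given two distinct vertices, we can name them $u$ and $v$ so that $u$ is not a descendant of $v$. Only one arc enters the subtree rooted at $v$, so there are no two arc-disjoint paths from $u$ to $v$. Hence even the complete digraph on three vertices is not immersed.

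We do not know whether the bound in Theorem~\ref{thm:strong} can also be made linear.

\end{document}
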